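\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Restriction bounds along generic hypersurfaces]
{Sharp $L^2$-restriction bounds for quantum completely integrable eigenfunctions along generic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the joint eigenfunctions of a quantum completely integrable Schr\"odinger operator can grow on a generic hypersurface $\Sigma$ of an $n$-manifold. Under a condition on the singular orbits that is weaker than Eliasson non-degeneracy, $\int_\Sigma|\phi|^2d\sigma=\OO(|\log\hbar|^2)$ for an open and dense set of $\Sigma$ in the classically allowed region. The bound is $\OO(|\log\hbar|)$ if $n\le3$, and at regular energies in every dimension. Both bounds are attained on open sets of hypersurfaces. In particular, Toth's logarithmic bound for generic curves extends to dimension three and fails in every higher dimension.
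\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$, and let $\phi_j$ be $L^2$-normalized solutions of $-\Delta\phi_j=\lambda_j^2\phi_j$. For any hypersurface $\Sigma\subset M$, Burq, G\'erard and Tzvetkov \cite{BGT} proved that
$$\int_\Sigma|\phi_j|^2\,d\sigma=\OO(\lambda_j^{1/2}).$$
The exponent drops to $1/3$ when $\Sigma$ is curved \cite{Ta,BGT,HT}, and intermediate orders of contact on surfaces are treated in \cite{OR}. On the round sphere no choice of $\Sigma$ removes the polynomial growth, since a Gaussian beam can always be placed tangent to $\Sigma$.

Joint eigenfunctions of a \emph{quantum completely integrable} (QCI) system behave much better. For $n=2$, Toth \cite{T} showed that $\int_\gamma|\phi|^2ds=\OO(|\log\hbar|)$ if the second integral $p_2$ is a Morse function on the part of the energy surface above the curve $\gamma$. He called such curves generic, and raised the question of higher dimensions. Later work on QCI systems has produced pointwise and $L^p$ bounds \cite{GT,Tac2,WX1}, bounds for geodesic periods \cite{WW}, and restriction lower bounds \cite{WX2}. As far as we know, Toth's theorem has remained the best upper bound for generic restrictions.

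Here we treat hypersurfaces in all dimensions. The results go beyond \cite{T} in three ways.

1) The word \emph{generic} has its topological meaning. We impose no condition on the caustics of the system, and prove that the bounds hold on an open and dense set of hypersurfaces.

2) The optimal generic bound depends on the dimension. It is $|\log\hbar|$ for $n\le3$ and $|\log\hbar|^2$ for $n\ge4$.

3) For arbitrary Hamiltonians we give an explicit sufficient condition for the bound $\OO(|\log\hbar|)$. When $n=2$ it is implied by Toth's condition.

We now fix the setting. A QCI system consists of commuting self-adjoint classical $\hbar$-pseudodifferential operators $P_1(\hbar),\dots,P_n(\hbar)$ with $\sum P_j^2$ elliptic of positive order. Its moment map is $\PP=(p_1,\dots,p_n)$, its joint flow is $\Phi^\tau$, $\tau\in\R^n$, and $\pi:T^*M\to M$ is the projection. Hypersurfaces are smooth, compact, embedded and two-sided, may have boundary, and carry the $C^\infty$ topology. A defining function for $\Sigma$ is a real $f\in C^\infty(M)$ with $f=0$ and $df\neq0$ on $\Sigma$.

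Let $P_1=-\hbar^2\Delta+V$, let $E_1$ be a regular value of $p_1$, and let $\E\subset\{E_1\}\times\R^{n-1}$ be compact. The main case is $\E=\PP(p_1^{-1}(E_1))$, which covers all joint eigenfunctions with energy near $E_1$. We make two assumptions.
\begin{itemize}
\item[(A1)] $V<E_1$ on $\Sigma$.
\item[(A2)] For each $j$, the $j$-dimensional orbits of $\Phi$ in $\PP^{-1}(\E)$ depend on at most $j-1$ parameters. That is, there are countably many smooth maps from open subsets of $\R^{j-1}$ to $p_1^{-1}(E_1)$ whose images together meet every such orbit.
\end{itemize}
Condition (A1) is the real principal type assumption of \cite{T}, and is vacuous for the Laplacian. Condition (A2) always holds for $j=n$, so it concerns only singular orbits. It holds for every Eliasson non-degenerate system, since there the points of rank $j$ form a $2j$-dimensional symplectic manifold foliated by the orbits \cite{MZ}.

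\begin{theo}\label{main}
Let $P_1=-\hbar^2\Delta+V$ and assume {\rm(A2)}. Among the hypersurfaces satisfying {\rm(A1)} there is an open and dense set of $\Sigma$ with the following property. There are $C,c,\hbar_0>0$ such that, for $\hbar\in(0,\hbar_0]$, every $L^2$-normalized joint eigenfunction $\phi$ with joint eigenvalue within $c$ of $\E$ satisfies
$$\int_\Sigma|\phi|^2\,d\sigma\le C|\log\hbar|^2 .$$
If $n\le3$, or if $\E$ consists of regular values of $\PP$, the same holds with $|\log\hbar|$ in place of $|\log\hbar|^2$.
\end{theo}

For homogeneous systems one takes $\hbar=\lambda_j^{-1}$, multiplies $P_2,\dots,P_n$ by powers of $\hbar$ and a cutoff function of $-\hbar^2\Delta$, and obtains the following.

\begin{theo}\label{laplace}
Let $\phi_j$ be $L^2$-normalized joint eigenfunctions of a QCI Laplacian satisfying {\rm(A2)} on $S^*M$. For an open and dense set of hypersurfaces,
$$\int_\Sigma|\phi_j|^2\,d\sigma=
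\begin{cases}\OO(\log\lambda_j),&n\le3,\\ \OO(\log^2\lambda_j),&n\ge4.\end{cases}$$
\end{theo}

None of these bounds can be improved by further shrinking the open dense set.

\begin{theo}\label{sharp}
Let $b=1$ and $n\ge2$, or $b=2$ and $n\ge4$. There are a QCI system on the round sphere $S^n$, with $P_1=-\hbar^2\Delta$ and satisfying {\rm(A2)} on all of $S^*S^n$, and a non-empty open set of hypersurfaces $\Sigma$, such that the following holds. For each such $\Sigma$ and all small $\hbar$ there is a normalized joint eigenfunction with
$$\int_\Sigma|\phi|^2\,d\sigma\ge c_\Sigma|\log\hbar|^b,\qquad c_\Sigma>0 .$$
Its joint eigenvalue converges as $\hbar\to0$ to a point of $\{1\}\times\R^{n-1}$. When $b=1$ these limits lie in a fixed compact set of regular values.
\end{theo}

Our last result applies to a given hypersurface. It needs neither (A1) nor (A2), and $P_1$ need not be a Schr\"odinger operator.

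\begin{theo}\label{criterion}
Consider any QCI system, a compact set $\E\subset\R^n$, and a hypersurface $\Sigma$ with defining function $f$. Suppose that the matrix $(H_{p_i}H_{p_j}f)_{i,j}$ has rank at least $2$ at each point of $\PP^{-1}(\E)\cap\pi^{-1}(\Sigma)$ where $H_{p_1}f=\dots=H_{p_n}f=0$. Then $\int_\Sigma|\phi|^2d\sigma=\OO(|\log\hbar|)$ for normalized joint eigenfunctions with joint eigenvalue near $\E$. If the rank is at least $3$ at these points, the bound is $\OO(1)$.
\end{theo}

\begin{remark}
Theorem \ref{criterion} contains Theorem 1 of \cite{T}; see Section \ref{proofcrit}. Theorem \ref{main} also gives new information on surfaces. Consider a surface of revolution whose profile has finitely many critical points, one of them degenerate. It satisfies (A2), but no curve crossing the degenerate parallel transversally satisfies the Morse condition of \cite{T}.
\end{remark}

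\begin{remark}
Some hypothesis like (A2) is needed, as one sees by taking $P_2=\dots=P_n=0$ on the sphere. We do not treat submanifolds of higher codimension, and we prove no genericity statement when (A1) fails.
\end{remark}

The proof in \cite{T} applies stationary phase to a joint spectral projector on the diagonal. We also use the joint propagator, but we estimate an operator norm instead of a trace. This reduces the problem to oscillatory integrals along single orbits (Section \ref{section2}). The bound $\OO(1)$ at transverse crossings is known \cite{Tac1}, and the scale $\hbar^{2/3}$ that we use is the usual one near glancing \cite{Ta,CHT,G}. Our treatment of degenerate phases follows the rescaling method used for uniform estimates in \cite{Du,K,RSK}. We need rougher amplitudes, so we give full proofs. Section \ref{section3} shows that only a short list of singularities occurs for generic $\Sigma$. It rests on the fact that the orbits are isotropic. Section \ref{section4} proves Theorem \ref{sharp}.

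\section{Restriction bounds along generic hypersurfaces}\label{section2}

For a defining function $f$ and $z\in T^*M$, put
$$F_z(\tau)=f(\pi\Phi^\tau z).$$
Our estimates depend only on the singularities of these functions at $\tau=0$.

We write $O(k)$ for a smooth function vanishing to order at least $k$ at the origin, and $G_k$ for the term of degree $k$ in the Taylor series of $G$. A form $P$ \emph{depends on $k$ variables} if $v\mapsto\partial_vP$ has rank $k$. A \emph{cube} is the cube of a linear form, possibly zero.

\subsection{Oscillatory integrals with twisted amplitudes}

\begin{definition}\label{type}
Let $\lambda\ge1$. A function $\Psi\in C_0^\infty(\R^N)$ is an \emph{amplitude} with constants $(L,C_0)$ if there is a smooth real one-form $\theta$ such that, with $\nabla_j=\partial_j-i\lambda\theta_j$,
$$\|\theta\|_{C^L}\le C_0\lambda^{-1/2},\qquad
|\nabla_{j_1}\cdots\nabla_{j_k}\Psi|\le C_0\lambda^{k/4}\quad(0\le k\le L).$$
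A smooth real function $G^0$ is \emph{of type $(a,b)$} at the origin if there are a neighbourhood $U$ of $0$ and constants $L,\epsilon>0$ such that
$$\Big|\int e^{i\lambda G}\Psi\,dw\Big|\le C\lambda^{-a}(1+\log\lambda)^b$$
whenever $\lambda\ge1$, $\|G-G^0\|_{C^L}\le\epsilon$, and $\Psi$ is an amplitude supported in $U$ with constants $(L,C_0)$. Here $C_0$ is arbitrary and $C$ may depend on it.
\end{definition}

Being of type $(a,b)$ is an open condition, invariant under diffeomorphisms and under $G\mapsto-G$. Every function is of type $(0,0)$. By Fubini's theorem, $G$ is of type $(a,b)$ if its restriction to some subspace is.

In verifying the definition we may take $\lambda$ large. We may also replace $(G,\theta,\Psi)$ by $(G+\Theta,\theta-d\Theta,e^{-i\lambda\Theta}\Psi)$, where $\Theta=\OO(\lambda^{-1/2})$ with its derivatives. This \emph{change of gauge} allows us to make one component of $\theta$ vanish, or to make $\theta$ vanish at one point. We increase $L$ whenever necessary.

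If $dG(0)=0$ and $\partial_v^2G(0)\ne0$ in coordinates $(v,\omega)$, the \emph{reduced function} $r(\omega)$ is the critical value of $G(\cdot,\omega)$. Its Hessian has rank one less than that of $G$.

\begin{lem}\label{split}
If $dG(0)\neq0$, then $G$ is of type $(a,0)$ for every $a$. If a reduced function of $G$ is of type $(a,b)$, then $G$ is of type $(a+\frac12,b)$.
\end{lem}

\begin{proof}
For the first claim, suppose $\partial_1G\ne0$ and arrange $\theta_1=0$. Each integration by parts then gains $\lambda^{-3/4}$.

For the second, arrange that $\theta$ has no $dv$ component. The Morse lemma with parameters changes $v$ so that $G=r(\omega)\pm v^2$, and preserves this property of $\theta$. We claim that $\tilde\Psi(\omega)=\lambda^{1/2}\int e^{\pm i\lambda v^2}\Psi\,dv$ is an amplitude for the form $\theta|_{v=0}$. The corresponding derivatives are $\nabla_j+i\lambda^{1/2}vc_j$, where the $c_j$ and their derivatives are bounded. Applying $k$ of them to $\Psi$ gives terms $(\lambda^{1/2}v)^l\psi$ with $l\le k$ and $|\partial_v^m\psi|\lesssim\lambda^{(k+m)/4}$. Rescaling $v$ by $\lambda^{-1/2}$ and integrating by parts $l+2$ times gives
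$$\Big|\int e^{\pm i\lambda v^2}(\lambda^{1/2}v)^l\psi\,dv\Big|\lesssim\lambda^{-1/2+k/4},$$
which proves the claim.
\end{proof}

\begin{lem}\label{airy}
A function $r=O(3)$ is of type $(\frac12,0)$ if
\begin{itemize}
\item[(i)] $r_3$ is not a cube, or
\item[(ii)] $r_3=x^3$ for a linear form $x\ne0$, and $x^2$ does not divide $r_4$.
\end{itemize}
It is of type $(\frac12,1)$ if
\begin{itemize}
\item[(iii)] $r=x^2(x+q(x,y))$, where $q=O(2)$ and $\partial_y^2q(0)\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
The hypotheses survive restriction to a generic plane, so we may assume there are two variables. Given coordinates $(x,y)$ with $\partial_x^3r(0)\neq0$, let $m(y)$ be the critical value of $\partial_xr(\cdot,y)$. We first choose coordinates in which $m$ vanishes to order $2$, $3$ or $4$ respectively.

In case (i) the Hessian determinant of $r_3$ is not identically zero. So for a generic direction $\partial_x$ the quadratic form $\partial_xr_3$ is non-degenerate, and $m$ has order $2$. In case (ii), $r_4\equiv Ay^4+Bxy^3$ modulo $x^2$, with $(A,B)\neq0$. Replacing $y$ by $y+sx$ gives $m=(4As+B)y^3+O(4)$, of order $3$ for generic $s$. In case (iii), $m=-c^2y^4/3+O(5)$ with $c=\frac12\partial_y^2q(0)$.

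Now let $G$ be a small perturbation of $r$, arrange $\theta_x=0$, and define $m$ using $G$. Fix $y$ and put
$$\mu=\lambda^{-1/3}+|m(y)|^{1/2},\qquad \delta=(\lambda\mu)^{-1/2}\le\lambda^{-1/3}\le\mu .$$
Let $D(x)$ be the distance to the zeros of $\partial_xG$, or to its critical point if there are no zeros. Since $|\partial_x^3G|\asymp1$, on $\{D\ge\delta\}$ we have
$$|\partial_xG|\gtrsim D(D+|m|^{1/2})\gtrsim D\mu,\qquad
\frac{|\partial_x^2G|}{|\partial_xG|}\lesssim\delta^{-1},\qquad
\frac{|\partial_x^3G|}{|\partial_xG|}\lesssim\delta^{-2}.$$
Each derivative of $\Psi$ costs at most $\delta^{-1}$. Cutting off smoothly at $D\sim\delta$ and integrating by parts twice, we get
$$\Big|\int e^{i\lambda G}\Psi\,dx\Big|\lesssim\delta+\int_{D\ge\delta}(\delta/D)^2dx
\lesssim\lambda^{-1/2}(\lambda^{-2/3}+|m(y)|)^{-1/4}.$$
We have $|m^{(k)}|\gtrsim1$, with $k=2,3,4$ in the three cases. Hence $|\{|m|\le s\}|\lesssim s^{1/k}$, and integration in $y$ finishes the proof.
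\end{proof}

\begin{lem}\label{cone}
Let $P$ be a form of degree $m\in\{3,4\}$ on $\R^N$ that depends on $N$ variables. Suppose that $P+Q$ is of type $(a,1)$ at $0$ for every non-constant polynomial $Q$ of degree less than $m$. Suppose also that either $N>am$, or $N=am$ and $P$ is of type $(a,0)$ at each $w\ne0$. Then every function $P+O(m+1)$ is of type $(a,1)$.
\end{lem}

\begin{proof}
The linear map $w\mapsto d^{m-1}P(w)$ is injective; let $W$ be its range. If $G$ is close to the given function, the implicit function theorem gives a point near $0$ at which $d^{m-1}G\perp W$. Move the origin to this point and arrange $\theta(0)=0$ by a linear change of gauge. Put
$$\rho_0=\max_{1\le j<m}|d^jG(0)|^{1/(m-j)},\qquad \rho_1=\max(\rho_0,\lambda^{-1/m}).$$
Both are small. For small $\rho\ge\rho_1$,
$$\rho^{-m}(G(\rho w)-G(0))=P+Q_\rho+\text{error},$$
where $\deg Q_\rho<m$ and $Q_\rho=\OO(\rho_0/\rho)$. The error is as small as we please in $C^L$ on any fixed ball, once $U$ and $\epsilon$ are small.

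On a fixed ball, $\Psi(\rho w)$ times a cutoff is an amplitude for the parameter $\lambda\rho^m$, with uniform constants. Indeed, its form is $\rho^{1-m}\theta(\rho w)=\OO(\rho^{2-m}\lambda^{-1/2})$, and $m\le4$ gives
$$\rho^{2-m}\lambda^{-1/2}\le(\lambda\rho^m)^{-1/2},\qquad \rho\lambda^{1/4}\le(\lambda\rho^m)^{1/4}.$$

Fix a large $C_1$. On a dyadic annulus $|w|\sim\rho\ge C_1\rho_1$, the rescaled phase is a small perturbation of $P$. The annulus contributes $\OO(\rho^{N-am}\lambda^{-a}\log\lambda)$ if $N>am$, and $\OO(\lambda^{-a})$ if $N=am$. In both cases the sum is $\OO(\lambda^{-a}\log\lambda)$.

It remains to treat the ball $|w|\lesssim C_1\rho_1$. If $\rho_1=\lambda^{-1/m}$, its volume is $\OO(\lambda^{-a})$. Otherwise $Q=Q_{\rho_0}$ lies in a compact set of non-constant polynomials with $d^{m-1}Q\perp W$. For such $Q$, the tensor $d^{m-1}(P+Q)$ can vanish only at the origin. Hence at every point the Taylor expansion of $P+Q$ has a non-constant term of degree less than $m$, and $P+Q$ is of type $(a,1)$ there. Compactness and a partition of unity bound the contribution of the ball by $\OO(\lambda^{-a}\log\lambda)$.
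\end{proof}

\begin{proposition}\label{types}
Let $G(0)=0$ and $dG(0)=0$. When $d^2G(0)$ has rank one, let $r$ be a reduced function.
\begin{itemize}
\item[(i)] $G$ is of type $(1,0)$ if $d^2G(0)$ has rank at least two, or if it has rank one and $r_3$ is not a cube.
\item[(ii)] $G$ is of type $(1,1)$ if $d^2G(0)$ has rank one and $r$ has neither of the forms
\begin{equation}\label{bad}
\ell^3+O(5)\ \ (\ell(0)=0,\ d\ell(0)\neq0),\qquad
\ell^3\ell'+O(5)\ \ (\ell,\ell'\text{ linear forms}).
\end{equation}
\item[(iii)] $G$ is of type $(1,1)$ if $d^2G(0)=0$ and $G_3$ depends on at least four variables.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from Lemmas \ref{split} and \ref{airy}(i).

For (ii) we show that $r$ is of type $(\frac12,1)$. If $r_3=x^3\neq0$ and $r_4=x^2q$, then $r=(x+q/3)^3+O(5)$, which is excluded. So Lemma \ref{airy} applies unless $r_3=0$. In that case $r_4$ is non-zero and has no triple factor, and the same is true of its restriction $P$ to a generic plane. We apply Lemma \ref{cone} with $N=2$, $m=4$ and $a=\frac12$. At $w\neq0$ the Hessian of $P$ is non-zero, so $P$ is of type $(\frac12,0)$ there. The function $P+Q$ is covered by Lemma \ref{split} if $Q$ has a linear or quadratic term. Otherwise it is covered by Lemma \ref{airy}, since $P$ is not divisible by a cube.

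For (iii), restrict to a complement of $\{v:\partial_vG_3=0\}$ and apply Lemma \ref{cone} to $P=G_3$, with $N\ge4$, $m=3$ and $a=1$. By Lemma \ref{split} we need only consider $Q=\pm v^2$. Write
$$P=A_3+vA_2+v^2A_1+cv^3,$$
where $A_k$ is a form of degree $k$ in the other variables. The reduced function of $P+Q$ is $A_3\mp A_2^2/4+O(5)$. If $A_3$ is not a cube, use (i). If $A_3=0$, then $A_2$ has rank at least two because $N\geq4$, and (ii) applies. If $A_3=x^3\ne0$ and $x\nmid A_2$, then (ii) applies again. Finally, let $A_3=x^3\neq0$ and $A_2=xy$. Then $y$ is independent of $x$ because $N\ge4$. The critical point $v$ is divisible by $x$, so the reduced function is divisible by $x^2$. Lemma \ref{airy}(iii) applies on the $(x,y)$-plane.
\end{proof}

\subsection{Averaging over the joint flow}

We use the standard semiclassical calculus \cite{DS,Z}. All joint eigenvalues lie in a fixed bounded set. After multiplying the $P_j$ by a cutoff function of $\sum P_i^2$, we may take them compactly microlocalized when forming
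$$U(\tau)=\exp(-i\tau\cdot P/\hbar).$$

In a chart, a \emph{wave packet} at $z=(x,\xi)$ is a function
$$\hbar^{-n/4}e^{i\xi\cdot(y-x)/\hbar}\sigma\big((y-x)/\sqrt\hbar\big),$$
with $\sigma$ in a bounded subset of the Schwartz space. Let $\psi_z$ be the normalized Gaussian packet. The following standard facts hold uniformly, modulo $\OO(\hbar^\infty)$; see \cite{CR} for the first.
\begin{itemize}
\item[(W1)] For small $\tau$ and $|s|\le1$, the operators $U(\tau)$ and $e^{isf/\hbar}$ map packets to packets, and move the centre by the classical flow.
\item[(W2)] A pseudodifferential operator $B$ preserves the packets at $z$. So does $\hbar^{-1/2}B$ if the principal symbol of $B$ vanishes at $z$.
\item[(W3)] For every packet $\psi$ one has $(2\pi\hbar)^{-n}\int|\langle\psi,\psi_{z'}\rangle|\,dz'=\OO(1)$.
\end{itemize}

\begin{proposition}\label{average}
In each case below there are a neighbourhood $\Omega$ of $z_0$ and $\epsilon>0$ such that the stated bound holds for all normalized joint eigenfunctions $\phi$, uniformly for $A$ in a bounded set of pseudodifferential operators microsupported in $\Omega$.
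\begin{itemize}
\item[(i)] If $F_{z_0}$ is of type $(1,b)$, then
$$|\langle e^{i\lambda f}A\phi,\phi\rangle|\le C|\lambda|^{-1}(1+\log|\lambda|)^b,\qquad1\le|\lambda|\le\hbar^{-2/3}.$$
\item[(ii)] If $dF_{z_0}(0)\ne0$, or $d^2F_{z_0}(0)$ has rank at least $k$, then
$$|\langle e^{i\lambda f}A\phi,\phi\rangle|\le C|\lambda|^{-k/2},\qquad1\le|\lambda|\le\epsilon/\hbar .$$
\end{itemize}
\end{proposition}

\begin{proof}
By symmetry let $\lambda>0$, and put $s=\hbar\lambda$. Take $\chi\in C_0^\infty(\R^n)$ with small support near $0$ and integral one. Since $U(\tau)$ multiplies $\phi$ by a phase, it suffices to bound the norm of
$$T=\int\chi(\tau)\,U(\tau)^*e^{i\lambda f}AU(\tau)\,d\tau .$$
This operator is microlocalized in a small neighbourhood $\Omega'$ of $z_0$. The map $\psi\mapsto(2\pi\hbar)^{-n/2}\langle\psi,\psi_z\rangle$ is an isometry into $L^2(dz)$. By Schur's test it therefore suffices to bound
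\begin{equation}\label{schur}
(2\pi\hbar)^{-n}\int_{\Omega'}|\langle T\psi_z,\psi_{z'}\rangle|\,dz',\qquad z\in\Omega',
\end{equation}
and the same quantity for $T^*$. The operator $T^*$ has the same form as $T$, with $-f$ and $e^{i\lambda f}A^*e^{-i\lambda f}$ in place of $f$ and $A$. So we consider only $T$.

Fix $z$. For a suitable function $c(z')$ of modulus one, \eqref{schur} equals $\int\Xi\,d\tau$, where
$$\Xi(\tau)=\chi(\tau)\Lambda\big(U(\tau)^*e^{i\lambda f}AU(\tau)\psi_z\big),\qquad
\Lambda(\psi)=(2\pi\hbar)^{-n}\int_{\Omega'}c(z')\langle\psi,\psi_{z'}\rangle dz'.$$
By (W3), $\Lambda$ is bounded on packets.

The operators $Q_j=s^{-1}(e^{-i\lambda f}P_je^{i\lambda f}-P_j)$ are pseudodifferential, uniformly in $s$, with principal symbols
$$q_j=s^{-1}\big(p_j(x,\xi+s\,df)-p_j(x,\xi)\big)=H_{p_j}f+\OO(s).$$
Put $\vartheta_j(\tau)=q_j(\Phi^\tau z)$. Then $\vartheta=dF_z+\theta$ with $\theta=\OO(s)$ in $C^\infty$. For any smooth family $B(\tau)$ of pseudodifferential operators,
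$$(\partial_j-i\lambda\vartheta_j)\big(U^*e^{i\lambda f}BU\big)
=U^*e^{i\lambda f}\big(i\lambda(Q_j-\vartheta_j)B+D_jB\big)U,$$
where $D_jB=\partial_jB+\frac i\hbar[P_j,B]$. The principal symbol of $Q_j-\vartheta_j$ vanishes at $\Phi^\tau z$ for every $\tau$, and the derivations $D_i$ preserve this property. Thus $k$ such derivatives replace $A$ by a sum of terms $\lambda^lB_1\cdots B_lA'$, where $l\le k$, $A'$ is pseudodifferential, and the symbol of each $B_i$ vanishes at $\Phi^\tau z$. By (W1) and (W2),
\begin{equation}\label{covariant}
|(\partial_{j_1}-i\lambda\vartheta_{j_1})\cdots(\partial_{j_k}-i\lambda\vartheta_{j_k})\Xi|\lesssim(1+\lambda\hbar^{1/2})^k .
\end{equation}

If $\lambda\le\hbar^{-2/3}$, then $\lambda\hbar^{1/2}\le\lambda^{1/4}$ and $s\le\lambda^{-1/2}$. So $e^{-i\lambda F_z}\Xi$ is an amplitude in the sense of Definition \ref{type}. Since $F_z$ is close to $F_{z_0}$, this proves (i).

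If $\lambda\le\epsilon/\hbar$, the right side of \eqref{covariant} is $\OO(\lambda^{k/2})$. Integrate by parts repeatedly, using the identity
$$(1+\lambda|\vartheta|^2)\Xi=\Xi+i\vartheta\cdot(\partial-i\lambda\vartheta)\Xi-i\vartheta\cdot\partial\,\Xi .$$
For every $L$ this gives
$$\Big|\int\Xi\,d\tau\Big|\lesssim\int_{\operatorname{supp}\chi}(1+\lambda^{1/2}|\vartheta|)^{-L}d\tau .$$
For small $\epsilon$, either $|\vartheta|\gtrsim1$ or $k$ components of $\vartheta$ can be taken as coordinates. This proves (ii).
\end{proof}

The same bounds hold for $\langle e^{i\lambda f}A\phi,A\phi\rangle$, because $A^*e^{i\lambda f}A=e^{i\lambda f}A'$ with $A'$ pseudodifferential and microsupported in $\Omega$.

\subsection{Proof of Theorem \ref{criterion}}\label{proofcrit}

The eigenfunctions are microlocalized near $\PP^{-1}(\E)$. By a partition of unity it suffices to estimate $A\phi$, where $A$ is microsupported close to a point of $\PP^{-1}(\E)\cap\pi^{-1}(\Sigma)$. We have
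$$\int_\Sigma|A\phi|^2d\sigma\lesssim\int_M\delta(f)|A\phi|^2
=\frac1{2\pi}\int_\R\langle e^{i\lambda f}A\phi,A\phi\rangle\,d\lambda ,$$
up to $\OO(\hbar^\infty)$. If the microsupport is small enough, the integrand is $\OO(|\lambda|^{-\infty})$ for $|\lambda|\ge\epsilon/\hbar$, since multiplication by $e^{i\lambda f}$ shifts $\xi$ by $\hbar\lambda\,df$. On the remaining range apply Proposition \ref{average}(ii) with $k=2$ or $k=3$. \qed

\medskip
To compare with \cite{T}, let $n=2$ and $C_\gamma=\{p_1=E_1,\ f=0\}$, and assume $\partial_\xi p_1\ne0$. Write $X=H_{p_1}$, $Y=H_{p_2}$ and $Z=H_f$. At a point of $C_\gamma$ where $Xf=Yf=0$, the vectors $X,Z$ span the tangent space, so $p_2|_{C_\gamma}$ is critical. Subtracting a multiple of $p_1$ from $p_2$, we may assume $dp_2=\nu\,df$, that is, $Y=\nu Z$ at the point. The Hessian of $p_2|_{C_\gamma}$ is that of $p_2-\nu f$. In the basis $X,Z$ its entries are $-\nu X^2f$, $-XYf$ and $-ZYf$, so its determinant is $X^2f\,Y^2f-(XYf)^2$. Hence the Morse condition of \cite{T} implies the rank condition of Theorem \ref{criterion}.

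\subsection{Proof of Theorem \ref{main}}

Proposition \ref{average}(i) reaches only the scale $\delta=\hbar^{2/3}$. For Schr\"odinger operators this is enough.

\begin{lem}\label{tube}
Let $(P_1-E)\phi=0$ with $E$ bounded, and let $O$ be a neighbourhood of $\Sigma$. Then, in terms of finitely many charts,
$$\int_\Sigma|\phi|^2d\sigma\le C\delta^{-1}\sum_{|\alpha|\le2}\int_{O\cap\{|f|\le C\delta\}}|(\hbar D)^\alpha\phi|^2 .$$
\end{lem}

\begin{proof}
For $\mu\in\R$, the operator $\partial_t^2+\mu$ has the fundamental solution $\sin(\sqrt\mu|t|)/(2\sqrt\mu)$ if $\mu\ge-1$, and $-e^{-\sqrt{-\mu}|t|}/(2\sqrt{-\mu})$ if $\mu<-1$. These functions and their first derivatives are uniformly bounded on $[-1,1]$. Pairing $v''+\mu v$ with a cutoff of the fundamental solution gives
\begin{equation}\label{ode}
|v(0)|^2\le C\int_{-1}^1\big(|v|^2+|v''+\mu v|^2\big)dt,
\end{equation}
with $C$ independent of $\mu$. By the spectral theorem, \eqref{ode} also holds when $v$ is vector-valued and $\mu$ is a self-adjoint operator.

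Take Fermi coordinates $(x',x_n)$ near a point of $\Sigma$, and a cutoff $\chi(x')$. Extend $\hbar^2\Delta_\Sigma-V|_\Sigma+E$ from the coordinate patch to a self-adjoint operator $R$ on a closed manifold. Then
$$(\hbar^2\partial_{x_n}^2+R)(\chi\phi)=x_nB_1\phi+\hbar B_2\phi,$$
where $B_1,B_2$ are semiclassical differential operators of order at most two. Apply \eqref{ode} with $t=x_n/\delta$ and $\mu=\delta^2\hbar^{-2}R$. Since $\delta^2\hbar^{-2}(|x_n|+\hbar)\le2$ for $|x_n|\le\delta$, the lemma follows.
\end{proof}

For $b\in\{0,1\}$, call $\Sigma$ \emph{$b$-admissible} if it has a defining function for which $F_z$ is of type $(1,b)$ at every $z\in\PP^{-1}(\E)\cap\pi^{-1}(\Sigma)$. This set of $z$ is compact, and nearby hypersurfaces have nearby defining functions. So $b$-admissibility is an open condition.

Let $\Sigma$ be $b$-admissible. Choose a Schwartz function $\rho\ge0$ with $\rho\ge1$ on $[-C,C]$ and $\operatorname{supp}\hat\rho\subset[-1,1]$. For $A$ as in Proposition \ref{average}(i),
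$$\delta^{-1}\int_M\rho(f/\delta)|A\phi|^2
=\frac1{2\pi}\int_{|\lambda|\le1/\delta}\hat\rho(\delta\lambda)\langle e^{i\lambda f}A\phi,A\phi\rangle\,d\lambda
\lesssim|\log\hbar|^{b+1}.$$
Suppose $O$ is small and the joint eigenvalue is close to $\E$. Then on $O$ each $(\hbar D)^\alpha\phi$ is a finite sum of such functions $A\phi$, up to $\OO(\hbar^\infty)$. Lemma \ref{tube} gives
$$\int_\Sigma|\phi|^2d\sigma\lesssim|\log\hbar|^{b+1}.$$

It remains to prove density. Fix $\Sigma$, $f$, and a neighbourhood $O$ of $\Sigma$ on whose closure $df\ne0$ and $V<E_1$. Let $\F\subset C^\infty(M;\R)$ be a finite-dimensional space that realizes every $2$-jet at every point. One can take the quadratic polynomials on a Euclidean space in which $M$ is embedded.

\begin{proposition}\label{generic}
Assume {\rm(A2)}. For almost every small $u\in\F$, the following holds with $f+u$ in place of $f$. If $z\in\PP^{-1}(\E)\cap\pi^{-1}(O)$ and $F_z(0)=0$, then $F_z$ is of type $(1,1)$. It is of type $(1,0)$ if the orbit of $z$ has dimension $1$, $2$ or $n$.
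\end{proposition}

For small $u$, the set $\{f+u=0\}$ contains a hypersurface close to $\Sigma$. So the $1$-admissible hypersurfaces are dense. If $n\le3$, or if $\E$ consists of regular values, the $0$-admissible ones are dense. This proves Theorem \ref{main}, given Proposition \ref{generic}. \qed

\section{Non-generic hypersurfaces}\label{section3}

In this section we prove Proposition \ref{generic}.

\subsection{Orbits of the joint flow}

Let the orbit of $z$ have dimension $d+1$. Since $H_{p_1}\ne0$, the orbit is swept out by $\Phi^wz$, where $w=(t,\omega)$ runs over a coordinate subspace $\R^{d+1}\subset\R^n$ and $t=\tau_1$. The map $w\mapsto\Phi^wz=(x(w),\xi(w))$ is an isotropic immersion. Let $F=f\circ x$ be the restriction of $F_z$ to this subspace. It suffices to find the type of $F$.

We use normal coordinates centred at $x(0)$. The velocity $\eta=\partial_tx=2\xi^\sharp$ is non-zero by (A1). In the next two lemmas $S$ is a submanifold of $\R^{d+1}$ through $0$, derivatives are evaluated at $0$, and
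$$I=dx(T_0S),\qquad\kappa=\dim I,\qquad K=T_0S\cap\ker dx,\qquad J=\{\partial_a\eta:a\in K\}.$$

\begin{lem}\label{iso}
The map $a\mapsto\partial_a\eta$ is injective on $K$. The space $J$ is orthogonal to the range of $dx$, and in particular to $I$ and $\eta$. The trilinear form
$$C(a,b,c)=\partial_a\eta\cdot\partial_b\partial_cx$$
on $K$ is symmetric.
\end{lem}

\begin{proof}
At the centre of normal coordinates $d\eta=2\,d\xi$. The first claim holds because $(x,\xi)$ is an immersion. Isotropy means that $\partial_a\xi\cdot\partial_bx=\partial_b\xi\cdot\partial_ax$ identically. Taking $a\in K$ gives the second claim. Differentiating along $c$, with $a,b\in K$, gives the third.
\end{proof}

\begin{lem}\label{jets}
Suppose that some $y\in T_0S$ satisfies $\partial_yx=\eta$ and
\begin{equation}\label{twist}
\partial_a\eta\cdot\partial_y\partial_{a'}x=\partial_a\eta\cdot\partial_{a'}\eta\qquad(a,a'\in K).
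\end{equation}
Then $\kappa\ge1$, and the $2$-jets of the functions $u\circ x|_S$, $u\in\F$, span a space of dimension at least $1+\dim S+\binom{\kappa+1}2$.
\end{lem}

\begin{proof}
We have $0\ne\eta\in I$. The constants and the functions $b\cdot x$, $b\in I$, give $1+\kappa$ independent $1$-jets. The functions $b\cdot x$, $b\in J$, have vanishing $1$-jets. By \eqref{twist} their Hessians give $\dim K$ independent functionals on $\{y\}\times K$. Quadratic polynomials in $x$ give $\binom{\kappa+1}2$ further Hessians, all vanishing on $\{y\}\times K$.
\end{proof}

When $d^2F(0)$ has rank one, we form the reduced function $r$ with respect to the first coordinate $w_i$ for which $\partial_i^2F(0)\neq0$. This coordinate is $t$ if $\partial_t^2F(0)\ne0$. We call $z$ \emph{exceptional} if $F(0)=0$, $dF(0)=0$, and one of the following holds:
\begin{itemize}
\item[(a)] $d^2F(0)=0$, and $F_3$ depends on at most three variables;
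\item[(b)] $d^2F(0)$ has rank one, $r_3$ is a cube, and either $\partial_t^2F(0)=0$ or $d+1=n$;
\item[(c)] $d^2F(0)$ has rank one, $\partial_t^2F(0)\ne0$, and $r$ has the first form (case c1) or the second form (case c2) in \eqref{bad}.
\end{itemize}

At a zero that is not exceptional, $F$ is of type $(1,1)$ by Lemma \ref{split} and Proposition \ref{types}. If $d\le1$, every critical zero with Hessian of rank at most one is exceptional, so the type is $(1,0)$.

Suppose that $d+1=n$ and $dF(0)=0$. Apply Lemma \ref{iso} with $S=\R^n$. Counting dimensions gives $J=I^\perp$, so there is $a_0$ with
\begin{equation}\label{lagr}
\partial_{a_0}x=0,\qquad\partial_{a_0}\eta=\grad f,\qquad\partial_t\partial_{a_0}F=|\grad f|^2\neq0 .
\end{equation}
In particular $d^2F(0)\ne0$, and a non-exceptional zero is again of type $(1,0)$.

It therefore suffices to show that for almost every small $u\in\F$ the function $f+u$ has no exceptional point.

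\subsection{Reduction to a single orbit}

We use a variant of the parametric Sard theorem. A function is \emph{flat} at a point if it vanishes there to infinite order.

\begin{lem}\label{sard}
Let $\Gamma(y,e,u)$ be a smooth vector-valued function on an open subset of $\R^k\times\R^d\times\F$. Let $Y\subset\Gamma^{-1}(0)$ be a set whose projection to $\F$ is not null. Then there are a point $(y_0,e_0,u_0)\in Y$, a submanifold ${\mathcal M}\ni u_0$ of $\F$ of codimension at most $d$, and a smooth map $y:{\mathcal M}\to\R^k$ with $y(u_0)=y_0$, such that $\Gamma(y(u),e_0,u)$ is flat at $u_0$.
\end{lem}

\begin{proof}
Choose a submanifold $Z$ of least dimension such that $Y\cap Z$ has non-null projection. We may assume that $Z$ is covered by one chart. The zeros of finite order of a smooth function on $Z$ lie on countably many hypersurfaces of $Z$. By minimality, those in $Y$ have null projection. Apply this to the components of $\Gamma$ and to all minors of the Jacobian of $e|_Z$, and apply Sard's theorem to $Z\to\F$. We find a point of $Y\cap Z$ at which $Z\to\F$ is a submersion and each of these functions is either non-zero or flat.

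Let $d'\le d$ be the rank of $e|_Z$ at this point. Fixing $d'$ independent components of $e$ defines a submanifold $Z'\subset Z$ of codimension $d'$. On $Z'$ the function $e-e_0$ is flat, because the minors of size $d'+1$ are flat. The projection $Z'\to\F$ has rank at least $\dim\F-d'$. It therefore maps some submanifold of $Z'$ diffeomorphically onto a suitable ${\mathcal M}$.
\end{proof}

Suppose that the set of small $u$ for which $f+u$ has an exceptional point is not null. By (A2) and countability, we may assume that these points have the form $\Phi^w\zeta(e)$, $e\in\R^d$, for one smooth map $\zeta$ and one coordinate subspace. We may also fix the case and the coordinate $w_i$, and work in an arbitrarily small neighbourhood of one of them.

The exceptional points satisfy smooth equations $\Gamma=0$. In case (a) the equations say that the $2$-jet of $F$ at $w$ vanishes. In the other cases they say that $\partial_iF(w)=0$ and that, at the corresponding point,
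$$r=\ell^3+O(4)\ \text{ in (b)},\qquad r=\ell^3+O(5)\ \text{ in (c1)},\qquad r=O(4)\ \text{ in (c2)}.$$
Here $\ell$ is a polynomial without constant term, of degree at most one in (b) and at most two in (c1). The variable $y$ consists of $w$ and the coefficients of $\ell$.

Apply Lemma \ref{sard}, and replace $f$ by $f+u_0$. We obtain an exceptional point $z$ for $f$, and a submanifold ${\mathcal M}\ni0$ of $\F$ of codimension at most $d$. For $u\in{\mathcal M}$, the equations hold for $f+u$, up to flat errors, at a point \emph{of the orbit of $z$} that depends smoothly on $u$. Put
$$\T=T_0{\mathcal M},\qquad\codim\T\le d .$$
For $u\in\T$, choose a curve $u_\sigma=\sigma u+\sigma^2u_2+\cdots$ in ${\mathcal M}$. Let $v$ be the initial velocity of the moving point, in the variables of $F$ in case (a) and of $r$ otherwise. It depends linearly on $u$. We now derive a contradiction in each case.

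\subsection{Analysis of cases (a) and (b)}

In case (a), up to terms of order four in $(w,\sigma)$,
$$F+u_\sigma\circ x=F_3(w-\sigma v).$$
Comparing coefficients of $\sigma$ and $\sigma^2$ gives
$$u\circ x=-\partial_vF_3+O(3),\qquad u_2\circ x=\tfrac12\partial_v^2F_3+O(2).$$
Apply Lemma \ref{jets} with $S=\R^{d+1}$ and $y=\partial_t$. Since $\codim\T\le d$, the forms $\partial_vF_3$, $u\in\T$, span a space of dimension at least $2+\binom{\kappa+1}2$. Hence $\kappa=1$, the form $F_3$ depends on exactly three variables, and the vectors $v$ fill these three directions. The linear forms $\partial_v^2F_3$ then span a space of dimension three. But they are differentials of functions of $x$, so they span at most $\kappa=1$ dimension. This is a contradiction.

In case (b) let $S=\{\partial_iF=0\}$. Its tangent space is the kernel of $d^2F(0)$. The first variation of $r$ is $u\circ x|_S$, so
$$u\circ x|_S=-3\ell(v)\ell^2+O(3)\qquad(u\in\T).$$
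The $2$-jets of all the functions $u\circ x|_S$, $u\in\F$, therefore span at most $d+1$ dimensions. This contradicts Lemma \ref{jets}, once we have found the vector $y$.

If $\partial_t^2F(0)=0$, then $\partial_t\in T_0S$ because the Hessian has rank one, and we take $y=\partial_t$. If $d+1=n$, then $a_0\notin T_0S$ by \eqref{lagr}, so $y=\partial_t+ca_0$ lies in $T_0S$ for some $c$. For $a,a'\in K$, the symmetry of $C$ on the whole of $\ker dx$ gives
$$\partial_a\eta\cdot\partial_{a_0}\partial_{a'}x=\grad f\cdot\partial_a\partial_{a'}x=\partial_a\partial_{a'}F=0 .$$
So \eqref{twist} holds in this case too.

\subsection{Analysis of case (c)}

Now $S=\{\partial_tF=0\}$, and we regard $x$ and $\eta$ as functions of $\omega\in\R^d$ on $S$. For $u\in\F$ put
$$\alpha_u=u\circ x,\qquad\beta_u=du(x)\,\eta .$$
Near a non-degenerate critical point, a function of $t$ differs from its critical value by the square of its derivative times a smooth non-vanishing factor. So the reduced function for $f+u$ is
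\begin{equation}\label{exact}
r+\alpha_u-U(\omega,u)\beta_u^2,\qquad U_0:=U(\cdot,0)\ne0 .
\end{equation}

In case (c1) we now let $\ell$ denote the linear part of the function in \eqref{bad}, and put $\mu=\ell(v)$. In case (c2) we put $\mu=0$. Up to terms of order five in $(\omega,\sigma)$, the reduced function for $f+u_\sigma$ is
$$(\ell-\sigma\mu)^3+3(\ell-\sigma\mu)^2q(\omega,\sigma)\ \text{ in (c1)},\qquad r_4(\omega-\sigma v)\ \text{ in (c2)},$$
where $q$ is a quadratic form. Comparing with \eqref{exact}, we find for $u\in\T$ that
\begin{align}
\alpha_u&=-3\mu\ell^2+O(3),\label{first}\\
\alpha_{u_2}-U_0\beta_u^2&=3\mu^2\ell+O(2),\label{second}\\
\alpha_{u_2}-U_0\beta_u^2&=h_u+O(3)\qquad\text{if }\mu=0.\label{second0}
\end{align}
Here $h_u\in\R\ell^2$ in (c1), and $h_u=\frac12\partial_v^2r_4\in\operatorname{span}(\ell^2,\ell\ell')$ in (c2).

We next count conditions. By Lemma \ref{iso} there is an orthogonal decomposition
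$$I^\perp=R\oplus J\oplus Z,$$
where $R$ is spanned by the component of $\eta$ orthogonal to $I$. Put $\varepsilon=\dim R\in\{0,1\}$. If $\varepsilon=0$ then $\kappa\ge1$. For $b\in I^\perp$ let $q_b$ be the quadratic form $b\cdot d^2x$ on $K$, and put
$${\mathcal Q}=\{q_b:b\in I^\perp\},\qquad{\mathcal N}=\{q_b:b\in Z\}.$$

The space $\F_1=\{u:\alpha_u=O(2)\}$ has codimension $1+\kappa$, and contains $\T$ by \eqref{first}. For $u\in\F_1$ the vector $b_u=\grad u(0)$ lies in $I^\perp$, and
$$\beta_u(0)=b_u\cdot\eta,\qquad\partial_a\beta_u=b_u\cdot\partial_a\eta\ \ (a\in K),\qquad d^2\alpha_u|_K=q_{b_u}.$$
Thus the pair $(\beta_u(0),d\beta_u|_K)$ is equivalent to the component of $b_u$ in $R\oplus J$, a space of dimension $\varepsilon+d-\kappa$. If these components span $p$ dimensions as $u$ runs over a subspace $\T'\subset\F_1$, then
\begin{equation}\label{count1}
\codim\T'\ge1+d+\varepsilon-p .
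\end{equation}
If moreover $\alpha_u=O(3)$ for all $u\in\T'$, then
\begin{equation}\label{count2}
\codim\T'\ge1+d+\varepsilon-p+\dim{\mathcal N}+\tbinom{\kappa+1}2 .
\end{equation}
Indeed, consider the $u\in\F_1$ with $b_u\in Z$. Their Hessians $d^2\alpha_u$ restrict onto ${\mathcal N}$, and include $\binom{\kappa+1}2$ independent forms that vanish on $K$.

\medskip\noindent{\bf Step 1:} \emph{$\beta_u(0)=0$ for all $u\in\T$.} Differentiating \eqref{second} along $K$ gives
\begin{equation}\label{linear}
-\beta_u(0)\,\big(2U_0\,d\beta_u+\beta_u(0)\,dU_0\big)|_K=3\mu^2\ell|_K .
\end{equation}
Both factors on the left, and $\mu$, are linear in $u\in\T$. Suppose $\beta_u(0)$ is not identically zero, so that $\varepsilon=1$. If the right side vanishes identically, so does the second factor on the left. Otherwise $\mu$ is proportional to $\beta_u(0)$, and so is that factor. In both cases $\beta_u(0)$ determines $d\beta_u|_K$. Then $p=1$, and \eqref{count1} gives $\codim\T\ge d+1$, which is false.

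\medskip\noindent{\bf Step 2:} \emph{an inequality from isotropy.} Let $\T'=\{u\in\T:\mu=0\}$, and let $\iota\in\{0,1\}$ be its codimension in $\T$. Let $m\le2$ be the dimension, modulo ${\mathcal Q}$, of the span of the forms $h_u|_K$, $u\in\T'$. We claim that
\begin{equation}\label{key}
\binom{s+1}2\le\varepsilon+m,\qquad\text{where }s=1+\varepsilon+\binom{\kappa+1}2-\iota .
\end{equation}

By Step 1, for $u\in\T'$ we have $b_u=\partial_a\eta+b'$ with $a\in K$ and $b'\in Z$. Let $B\subset K$ be the space of all $a$ that occur. By \eqref{first} and \eqref{count2},
$$\dim B\ge\dim{\mathcal N}+s .$$
Since $q_{b_u}=0$, we have $C(a,\cdot,\cdot)=-q_{b'}\in{\mathcal N}$ for $a\in B$. Let $B_0$ be the kernel of this map $B\to{\mathcal N}$, and put $p_0=\dim B_0$.

Because $C$ is symmetric, \emph{every} form $C(a,\cdot,\cdot)$, $a\in K$, vanishes on $B_0$. In particular the image of $B$ in ${\mathcal N}$ does. Hence
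$$\dim{\mathcal N}|_{B_0}\le\dim{\mathcal N}-(\dim B-p_0)\le p_0-s .$$
It follows that $p_0\ge s$ and $\dim{\mathcal Q}|_{B_0}\le p_0-s+\varepsilon$.

On the other hand, \eqref{second0} and Step 1 show that $u_2\in\F_1$ and
\begin{equation}\label{square}
(d\beta_u|_K)^2\in{\mathcal Q}+\R\,h_u|_K\qquad(u\in\T').
\end{equation}
We have $\partial_{a'}\beta_u=\partial_a\eta\cdot\partial_{a'}\eta$, and this pairing is positive definite on $K$. So the forms $d\beta_u|_{B_0}$ fill the dual of $B_0$, and their squares span all quadratic forms on $B_0$. Therefore
$$\binom{p_0+1}2\le p_0-s+\varepsilon+m .$$
Since $p_0\ge s$, this implies \eqref{key}.

\medskip\noindent{\bf Step 3:} \emph{conclusion.} Suppose $\iota=1$. Then we are in case (c1), and $\ell|_K=0$ by \eqref{linear} and Step 1. So $m=0$ and $\kappa\ge1$. Thus $s\ge1+\varepsilon$, contradicting \eqref{key}.

Suppose $\iota=0$. Then $s\ge2$, and \eqref{key} forces $\varepsilon=1$, $m=2$, $s=2$ and $\kappa=0$. So we are in case (c2) and $K=\R^d$. Since $m=2$, the forms $\ell,\ell'$ are independent, $\ell(v)$ is not identically zero on $\T$, and
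\begin{equation}\label{notin}
\ell^2\notin{\mathcal Q}.
\end{equation}

We now use the third variation. Since $dx(0)=0$ and $\beta_{u_\sigma}(0)=\OO(\sigma^2)$, the differential of \eqref{exact} at $\omega=0$ along the curve $u_\sigma$ is $c\sigma^3d\beta_u+\OO(\sigma^4)$ for some constant $c$. It also equals $-\sigma^3dr_4(v)+\OO(\sigma^4)$, and
$$dr_4(v)=\ell(v)^2\gamma_u,\qquad\gamma_u=3\ell'(v)\,\ell+\ell(v)\,\ell' .$$
So $d\beta_u$ is a multiple of $\gamma_u$ whenever $\ell(v)\ne0$. By continuity $d\beta_u\wedge\gamma_u=0$ for all $u\in\T$.

The map $u\mapsto d\beta_u$ has rank $\dim B\ge2$, so $u\mapsto\gamma_u$ has rank two. We can therefore choose $u\in\T$ with $\ell(v)=0$, $\ell'(v)\ne0$ and $d\beta_u\ne0$. For this $u$, the form $d\beta_u$ is a non-zero multiple of $\ell$, and $h_u=\frac12\partial_v^2(\ell^3\ell')=0$. Now \eqref{square} gives $\ell^2\in{\mathcal Q}$, contradicting \eqref{notin}.

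This completes the proof of Proposition \ref{generic}, and of Theorems \ref{main} and \ref{laplace}. \qed

\section{The example of the round sphere}\label{section4}

We prove Theorem \ref{sharp} by deforming a classical integrable system until a family of its orbits has focal points.

\subsection{The polyspherical system}

On $T^*S^n\subset T^*\R^{n+1}$ consider the $n$ commuting functions
$$|\xi|^2,\qquad L_i=x_{2i-1}\xi_{2i}-x_{2i}\xi_{2i-1}\ \ (2i\le n+1),\qquad
C_k=|x^{(k)}\wedge\xi^{(k)}|^2\ \ (4\le2k\le n),$$
where $x^{(k)}=(x_1,\dots,x_{2k})$. They are the symbols of the Laplacian, of rotation generators, and of the Casimir operators of $SO(2k)$. These operators commute.

Where $\xi\neq0$ and all $C_k>0$, the functions $|\xi|$, $L_i$ and $\sqrt{C_k}$ generate an action of an $n$-torus that is locally free on a dense set. We call this the \emph{toric region}. By the local normal form for such actions \cite{De}, near a $j$-dimensional orbit there are canonical coordinates
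\begin{equation}\label{toric}
(\vartheta,A,y)\in{\mathbb T}^j\times\R^j\times{\mathbb C}^{n-j}
\end{equation}
in which $\PP$ is a diffeomorphism composed with $(A,|y_1|^2,\dots,|y_{n-j}|^2)$. So (A2) holds in the toric region.

At any other point of $S^*S^n$, let $k$ be the largest index with $C_k=0$. Then $(x^{(k)},\xi^{(k)})=(a\nu,a'\nu)$ with $\nu\in S^{2k-1}$, and $(a,a')$ together with the remaining coordinates defines a point of $T^*S^{n-2k+1}$. The flows of $C_2,\dots,C_k$ are trivial there, and those of $L_1,\dots,L_k$ rotate $\nu$. The other $n-2k+1$ functions form a toric system on the relevant open subset of $T^*S^{n-2k+1}$. Its $j$-dimensional orbits of unit energy depend on $j-1$ parameters, and the $i$-dimensional orbits of $\nu$ depend on $i-1$ parameters. So the orbits with $(a,a')\neq0$ have dimension $i+j$ and depend on $i+j-2$ parameters. Those with $(a,a')=0$ have dimension $j$ and depend on $j-1$ parameters. Thus (A2) holds on all of $S^*S^n$.

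Let ${\mathcal G}$ be the symplectic manifold of oriented great circles. We select a germ ${\mathcal G}_0\subset{\mathcal G}$ of a $2d$-dimensional symplectic submanifold, with a Lagrangian foliation by the images of $(d+1)$-dimensional orbits in the toric region.
\begin{itemize}
\item For $b=1$ take $d=n-1$, and let ${\mathcal G}_0$ be an open set lying over regular values.
\item For $b=2$ take $d=2$, and let ${\mathcal G}_0$ consist of the great circles of $S^3=S^n\cap\R^4$ near a generic one. The orbits there are generated by $|\xi|$, $L_1$ and $L_2$.
\end{itemize}

\subsection{Cones of geodesics}

Use stereographic coordinates $X_0,\dots,X_{n-1}$, which are conformal. For small $(e,\omega)\in\R^d\times\R^d$, consider the geodesic through $X(e)$ with direction $\Theta(e,\omega)$, where
\begin{align*}
b=1:&\quad X=(0,e),\qquad\Theta=(1,\omega);\\
b=2:&\quad X=(0,e_1,e_2,e_1,0,\dots,0),\qquad\Theta=(1,\omega_1,\omega_2,e_2+\omega_1\omega_2,0,\dots,0).
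\end{align*}
At the origin the symplectic form pulls back to a non-zero multiple of $d\omega\wedge de$ if $b=1$, and of $d\omega\wedge de+de_2\wedge de_1$ if $b=2$. So these geodesics form a symplectic germ ${\mathcal G}_1\subset{\mathcal G}$. It has a Lagrangian foliation by the cones $e=\text{const}$.

By the Darboux theorems for Lagrangian foliations and for symplectic submanifolds, a germ of a symplectomorphism of ${\mathcal G}$ takes ${\mathcal G}_0$ to ${\mathcal G}_1$ and matches the foliations. Such a germ extends to the time-one map of a time-dependent Hamiltonian on ${\mathcal G}$. Lift this Hamiltonian to a symbol on $T^*S^n\setminus0$ that is homogeneous of degree one and invariant under the geodesic flow. Quantize it, and average over the periodic group $\exp\big(it\sqrt{-\Delta+(n-1)^2/4}\big)$ as in \cite{W}. The resulting self-adjoint operators commute with $\Delta$. Their time-one propagator is a unitary Fourier integral operator that commutes with $\Delta$.

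Conjugate the polyspherical system by this operator, and pass to semiclassical operators as before Theorem \ref{laplace}. We obtain a QCI system with $P_1=-\hbar^2\Delta$ that satisfies (A2). Each cone $e=\text{const}$ now sweeps out an open piece of a $(d+1)$-dimensional orbit in the toric region.

Let $\Sigma$ be any hypersurface that, near the origin, is the zero set of a function $f$ close to $X_1$ (if $b=1$) or to $X_3$ (if $b=2$). Put
$$\varphi(\omega)=df(X(e))\,\Theta(e,\omega).$$
We can choose $e$ so that $f(X(e))=0$ and $\varphi$ has a simple zero if $b=1$, or a zero that is a non-degenerate saddle if $b=2$. For $b=1$ this is clear. For $b=2$ and $f=X_3$, the equations $f(X(e))=0$, $\varphi=0$, $d\varphi=0$ read
$$e_1=0,\qquad e_2+\omega_1\omega_2=0,\qquad\omega=0 .$$
Their solution is non-degenerate, so it persists when $f$ is perturbed. In both cases, for small $s>0$,
\begin{equation}\label{logs}
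\int_{|\varphi|\ge s}\frac{d\omega}{|\varphi|}\ge c\,|\log s|^b .
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}

Let $\Lambda$ be the orbit corresponding to this $e$, and put $E=\PP(\Lambda)$. When $b=1$, the values $E$ for nearby $\Sigma$ lie in a compact set of regular values. On $\Lambda$ we have local coordinates $(t,\omega)$ in which
$$F=f\big(\exp_{X(e)}t\Theta\big)=t\varphi(\omega)+\OO(t^2).$$
Suppose $G-F=\OO(\epsilon^{1/2})$ in $C^1$. If $|\varphi(\omega)|\ge\epsilon^{1/8}$, then $\partial_tG=\varphi+\OO(\epsilon^{1/4})$ for $|t|\le\epsilon^{1/4}$. So $G(\cdot,\omega)$ has a zero in that interval, at which $|\partial_tG|\le2|\varphi|$. By \eqref{logs},
\begin{equation}\label{lower}
\int\delta(G)\,dt\,d\omega\ge c\,|\log\epsilon|^b .
\end{equation}

Take $0\le\psi\in C_0^\infty(\R^n)$ equal to one near $0$, and put $\psi_\epsilon=\psi((\cdot-E)/\epsilon)$. The fibre $\PP^{-1}(E)$ is a finite union of orbits in the toric region, so \eqref{toric} gives
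$$\int_{T^*S^n}\psi_\epsilon(\PP)\asymp\epsilon^n .$$
Near $\Lambda$, the set $\{|A-A(\Lambda)|\le c\epsilon,\ |y|^2\le c\epsilon\}$ has volume comparable to $\epsilon^n$, and $\psi_\epsilon(\PP)=1$ on it. It is a union of tori with $(A,y)$ constant, all $\OO(\epsilon^{1/2})$-close to $\Lambda$. Applying \eqref{lower} on each of them gives
$$\int_\Sigma\int_{T_x^*S^n}\psi_\epsilon(\PP)\,d\xi\,d\sigma\ge c\,\epsilon^n|\log\epsilon|^b .$$

Let $\phi_j$ be an orthonormal basis of joint eigenfunctions, with joint eigenvalues $E^{(j)}$. The functional calculus for commuting operators \cite[Chapter 8]{DS} gives, for some fixed $L$ and uniformly in $x$,
$$\sum_j\psi_\epsilon(E^{(j)})|\phi_j(x)|^2
=(2\pi\hbar)^{-n}\Big(\int_{T_x^*S^n}\psi_\epsilon(\PP)\,d\xi+\OO(\hbar\epsilon^{-L})\Big).$$
Take $\epsilon=\hbar^{1/(L+n+1)}$, so that the error is $\OO(\epsilon^{n+1})$. Integrating over $\Sigma$ and over $S^n$, we obtain
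$$\sum_j\psi_\epsilon(E^{(j)})\int_\Sigma|\phi_j|^2d\sigma\ \ge\ c\,|\log\hbar|^b\sum_j\psi_\epsilon(E^{(j)})\ >\ 0 .$$
Hence some $\phi_j$ with $E^{(j)}=E+\OO(\epsilon)$ satisfies $\int_\Sigma|\phi_j|^2d\sigma\ge c|\log\hbar|^b$. \qed

\end{document}
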